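\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsfonts,amssymb,amsthm,indentfirst}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\io}{\int_\Omega}
\allowdisplaybreaks

\begin{document}

\title{Generic blow-up in arbitrary domains for a class of\\ reaction-diffusion systems with density-suppressed motility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\noindent\bf Abstract.}
We study the Neumann problem for
\begin{equation*}
\begin{cases}
u_t=\nabla\cdot\big(\gamma(v)(\nabla u-\chi u\nabla v)\big)+\alpha uF(w),\\
v_t=D\Delta v+u-v,\\
w_t=\Delta w-uF(w)
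\end{cases}
\end{equation*}
in an arbitrary smooth bounded domain $\Omega\subset\mathbb R^n$, $n\ge2$. For $\gamma(v)=e^{-\chi v}$ this is the three-component model with density-suppressed motility. For $\gamma\equiv1$ and $w\equiv0$ it is the classical fully parabolic Keller--Segel system. Let $m=\io(u_0+\alpha w_0)$. We prove that if
\[
\chi m\ge|\Omega|+nD|\mathbb S^n|^{2/n}|\Omega|^{1-2/n},
\]
then a generic initial datum of mass $m$ produces an unbounded solution. For both models just named, unbounded solutions exist for every $m>0$ if $n\ge3$, and for every $m>4\pi D/\chi$ if $n=2$. When nutrient is present, countably many values of $m$ are left aside. No symmetry is required of the domain or the data.
\vspace{0.2cm}

{\noindent\bf Keywords}: Density-suppressed motility, Keller--Segel system, Non-radial blow-up, Genericity.
\vspace{0.2cm}

{\noindent\bf 2020 Mathematics Subject Classification}: 35B35, 35B40, 35B44, 35K51, 35Q92.

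\section{Introduction and main results}

Liu et al.\ \cite{Liu} engineered bacteria that slow down in response to a signal which they secrete themselves. They described the resulting patterns by a system of the form
\begin{equation}\label{dsm}
\begin{cases}
u_t=\Delta(\gamma(v)u)+\alpha uF(w),&x\in\Omega,\ t>0,\\
v_t=D\Delta v+u-v,&x\in\Omega,\ t>0,\\
w_t=\Delta w-uF(w),&x\in\Omega,\ t>0,
\end{cases}
\end{equation}
with $F(w)$ proportional to $w^2/(w^2+\lambda)$. Here $u$, $v$ and $w$ are the densities of cells, signal and nutrient, and the motility $\gamma$ is decreasing. The basic question about \eqref{dsm} is whether this self-trapping can drive the cell density to infinity.

In a planar domain with Neumann conditions, Jin, Shi and Wang \cite{JSW} proved boundedness when $\gamma$ stays away from zero. Lyu and Wang \cite{LW} allowed $\gamma$ to degenerate. They obtained global solutions for any rate of decay, and bounded solutions when the decay is at most algebraic. Jiang, Lauren\c{c}ot and Zhang \cite{JLZ} extended global existence to all dimensions and planar boundedness to all subexponential rates. The exponential motility $\gamma(v)=e^{-\chi v}$ is the standard example in which boundedness can fail. Without nutrient it has the same Lyapunov functional and the same steady states as the classical Keller--Segel system, and what is known about the two models runs in parallel.

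{\bf Case of $n=2$}. Solutions of mass $m<4\pi D/\chi$ are bounded. Some solutions are unbounded if $\chi m/(4\pi D)$ exceeds one and is not an integer. See \cite{NSY,HW} for the classical system, \cite{JW,FJ} for the exponential motility, and also \cite{BLT}. These unbounded solutions start from highly concentrated data. Very recently Choi and Seo \cite{CS} showed, for a Keller--Segel system in a disk, that above the critical mass an open dense set of initial densities leads to blow-up in finite or infinite time.

{\bf Case of $n\ge3$}. In a ball there are radial unbounded solutions of every mass. This is due to Winkler \cite{W10,W13} for the classical system and to Fujie and Senba \cite{FS} for the exponential motility. The proofs need a lower bound for the energy of steady or almost steady states, which is derived from radial symmetry. Without symmetry, steady states of bounded mass can concentrate along $(n-2)$-dimensional submanifolds \cite{AP}. To our knowledge, for neither model has the existence of even one unbounded solution been established in a general domain.

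Two questions therefore remain. Does blow-up occur in every domain? And is it a property of specially prepared data, or is it the typical behavior? We address both for the system
\begin{equation}\label{P}
\begin{cases}
u_t=\nabla\cdot\big(\gamma(v)(\nabla u-\chi u\nabla v)\big)+\alpha uF(w),&x\in\Omega,\ t>0,\\
v_t=D\Delta v+u-v,&x\in\Omega,\ t>0,\\
w_t=\Delta w-uF(w),&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),&x\in\Omega,
\end{cases}
\end{equation}
with $\alpha,\chi,D>0$. It coincides with \eqref{dsm} if $\gamma(v)=e^{-\chi v}$, and with the classical system if $\gamma\equiv1$ and $w_0\equiv0$. We assume that
\begin{equation}\label{H}
\begin{gathered}
\gamma,F\in C^\infty([0,\infty)),\qquad\gamma>0,\\
F(0)=0,\qquad F>0\ \text{ on }(0,\infty),\qquad\liminf_{w\to0}w^{-2}F(w)>0.
\end{gathered}
\end{equation}
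This covers the intake rate of \cite{Liu} as well as linear and Monod rates. For $m>0$, the sets of initial data without and with nutrient are
\begin{align*}
\cX_m^0&=\Big\{(u_0,v_0,0)\in W^{1,n+1}(\Omega)^3:\ u_0,v_0>0\text{ in }\overline\Omega,\ \io u_0=m\Big\},\\
\cX_m^+&=\Big\{(u_0,v_0,w_0)\in W^{1,n+1}(\Omega)^3:\ u_0,v_0,w_0>0\text{ in }\overline\Omega,\ \io(u_0+\alpha w_0)=m\Big\}.
\end{align*}
Both are Baire spaces. A property is \emph{generic} if it holds on a countable intersection of open dense sets. A solution is \emph{bounded} if $u$ is bounded on its maximal interval of existence. Otherwise it \emph{blows up}.

A \emph{steady state of mass $m$} is a smooth triple $(u,v,0)$ with
\begin{equation}\label{S}
-D\Delta v+v=u=\frac{me^{\chi v}}{\io e^{\chi v}}\ \text{ in }\Omega,\qquad\partial_\nu v=0\ \text{ on }\partial\Omega.
\end{equation}
We call it \emph{weakly stable} if
\begin{equation}\label{stab}
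\io\big(D|\nabla\varphi|^2+\varphi^2\big)\ge\chi\io u\Big(\varphi-\frac1m\io u\varphi\Big)^2\quad\text{for all }\varphi\in H^1(\Omega),
\end{equation}
and \emph{unstable} otherwise. The first theorem says that blow-up is typical above an explicit mass, which depends on the domain only through its volume.

\begin{theorem}\label{th1}
Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded domain and assume \eqref{H}. There is a countable set $\cN\subset(0,\infty)$ with the following property. Let $\cX=\cX_m^0$ with any $m>0$, or $\cX=\cX_m^+$ with $m\notin\cN$.
\begin{enumerate}
\item[(i)] For generic data in $\cX$, the solution of \eqref{P} either blows up or converges in $C^2(\overline\Omega)$ to a weakly stable steady state.
\item[(ii)] If
\begin{equation}\label{large}
\chi m\ge|\Omega|+nD|\mathbb S^n|^{2/n}|\Omega|^{1-2/n},
\end{equation}
then the solution blows up for generic data in $\cX$.
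\end{enumerate}
\end{theorem}

For $n=2$, condition \eqref{large} reads $\chi m\ge|\Omega|+8\pi D$. The constant state is linearly stable when $\chi m<|\Omega|+D\lambda_1|\Omega|$, where $\lambda_1$ is the first positive Neumann eigenvalue. Thus only the coefficient of $D$ in \eqref{large} leaves room for improvement. The second theorem determines the critical mass for blow-up in every domain.

\begin{theorem}\label{th2}
In the setting of Theorem \ref{th1}, suppose that
\begin{equation}\label{super}
n\ge3,\qquad\text{or}\qquad n=2\ \text{ and }\ \chi m>4\pi D.
\end{equation}
If $\cX=\cX_m^+$, suppose also that $\gamma(v)=e^{-\chi v}$. Then there is a nonempty open set $\cO\subset\cX$ such that the solution of \eqref{P} blows up for generic data in $\cO$. If $n\ge3$, the following also hold.
\begin{enumerate}
\item[(i)] There is $m_0=m_0(\Omega,D)>0$ such that, if $\chi m<m_0$, the solution blows up for every datum in $\cO$.
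\item[(ii)] The data leading to blow-up are dense in $\cX_m^0$ with respect to the norm of $L^q(\Omega)\times H^1(\Omega)$, for each $q\in(1,\frac{2n}{n+2})$.
\end{enumerate}
\end{theorem}

For $\gamma(v)=e^{-\chi v}$ all solutions with data in $\cX_m^0\cup\cX_m^+$ are global \cite[Theorem 1.1]{JLZ}, so the blow-up in both theorems takes place in infinite time. For $\gamma\equiv1$ we do not decide whether the blow-up time is finite. We also do not treat the equality $\chi m=4\pi D$ in the plane, or non-exponential motilities in \eqref{dsm}.

The proofs rest on the observation that it suffices to control the weakly stable steady states. A bounded solution converges by the method of {\L}ojasiewicz and Simon \cite{Simon}, which was applied to the classical system in \cite{FLP}. A cone argument and backward uniqueness, in the spirit of \cite{Henry}, show that convergence to an unstable state is exceptional. The strategy of deriving generic blow-up from the instability of equilibria also appears in \cite{CS}. The new stationary fact is that weakly stable states can concentrate only at a single point, which a local Pohozaev identity forbids when $n\ge3$. For a related use of the Morse index in supercritical elliptic problems, see \cite{FZ}.

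Section \ref{sec2} collects the tools. Section \ref{sec3} contains the estimates for the mass and the energy, and Section \ref{sec4} describes the bounded solutions. The theorems are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Replacing $(u,v,\alpha,F,m)$ by $(\chi u,\chi v,\chi\alpha,F/\chi,\chi m)$ and rescaling the argument of $\gamma$, we assume from now on that $\chi=1$. We write $U=(u,v,w)$, denote by $A$ the operator $-D\Delta+1$ with the Neumann condition, and set
\[
\|\varphi\|_A^2=\io\big(D|\nabla\varphi|^2+\varphi^2\big).
\]
The letters $c$ and $C$ stand for positive constants that may change from line to line.

The diffusion matrix of \eqref{P} is triangular with positive diagonal, so Amann's theory \cite{Am90,Am93} applies and gives the first part of the next lemma. The other two parts follow from the standard $L^p$, H\"older and Schauder estimates, applied to one scalar equation at a time.

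\begin{lemma}[Local existence]\label{local}
Let $U_0\in\cX_m^0\cup\cX_m^+$.
\begin{enumerate}
\item[(i)] Problem \eqref{P} has a unique maximal solution
\[
U\in C([0,T_{max});W^{1,n+1}(\Omega)^3)\cap C^\infty(\overline\Omega\times(0,T_{max}))^3,
\]
and these solutions form a continuous local semiflow. Moreover $u,v>0$, $0\le w\le\|w_0\|_{L^\infty}$, $\io u\ge\io u_0$ and $\io(u+\alpha w)=m$.
\item[(ii)] A bounded solution is global, and $\sup_{t\ge1}\|U(t)\|_{C^k}<\infty$ for every $k$.
\item[(iii)] If $U_0$ is smooth and $\partial_\nu U_0=0$, then $U\in C^{2,1}(\overline\Omega\times[0,T_{max}))^3$.
\end{enumerate}
\end{lemma}

Put $h=\log u-v$, and define the energy and the dissipation by
\[
\cE(u,v)=\io(u\log u-u-uv)+\frac12\|v\|_A^2,\qquad\cD=\io\gamma(v)u|\nabla h|^2+\io v_t^2.
\]
Along solutions of \eqref{P},
\begin{equation}\label{energy}
\frac d{dt}\cE=-\cD+\alpha\io uF(w)h.
\end{equation}
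We shall also use
\[
\mu(v)=\log\frac m{\io e^v},\qquad J_m(v)=\cE(e^{v+\mu(v)},v)=\frac12\|v\|_A^2+m\mu(v)-m,
\]
and, for $\mu\in\mathbb R$,
\[
I_\mu(v)=\frac12\|v\|_A^2-\io e^{v+\mu}.
\]
These functionals are real analytic on $W=\{v\in W^{2,n+1}(\Omega):\partial_\nu v=0\}$. Steady states of mass $m$ correspond to critical points of $J_m$. The next lemma is Simon's reduction \cite{Simon}. We include the proof because we need more than the gradient inequality.

\begin{lemma}\label{LS}
Let $J$ be $J_m$ or $I_\mu$, let $\cM:W\to L^{n+1}(\Omega)$ be its $L^2$-gradient, and let $\cM(v_*)=0$. Then $\cM^{-1}(0)$ is locally connected, and for some $\sigma\in(0,1)$ and all $v$ near $v_*$ in $W$,
\[
|J(v)-J(v_*)|\le C\|\cM(v)\|_{L^{n+1}}^{1+\sigma}.
\]
If $\Theta:W\to\mathbb R$ is analytic and vanishes on $\cM^{-1}(0)$ near $v_*$, then $|\Theta(v)|\le C\|\cM(v)\|_{L^{n+1}}^{\sigma}$ near $v_*$, possibly with a smaller $\sigma$.
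\end{lemma}

\begin{proof}
The operator $\cM'(v_*)$ is $L^2$-symmetric and is a compact perturbation of $A$. Let $\Pi$ be the $L^2$-projection onto its finite-dimensional kernel. Then $\cM'(v_*)+\Pi$ is an isomorphism, so $v\mapsto\cM(v)+\Pi(v-v_*)$ has an analytic local inverse $\Psi$.

Put $\xi=\Pi(v-v_*)$ and $\hat v=\Psi(\xi)$. Since $v=\Psi(\xi+\cM(v))$,
\[
\|v-\hat v\|_W+\|\cM(\hat v)\|_{L^{n+1}}\le C\|\cM(v)\|_{L^{n+1}},\qquad|J(v)-J(\hat v)|\le C\|\cM(v)\|_{L^{n+1}}^2.
\]
The functions $g(\xi)=J(\Psi(\xi))$ and $k(\xi)=\|\cM(\Psi(\xi))\|_{L^2}^2$ are analytic in finitely many variables, and $|\nabla g|\le C\sqrt k$. Near $v_*$, the map $\Psi$ is a homeomorphism of $k^{-1}(0)$ onto $\cM^{-1}(0)$.

The assertions now follow from three theorems of {\L}ojasiewicz \cite{Loj}. Real analytic sets are locally connected. Near $0$ one has $|g-g(0)|\le C|\nabla g|^{1+\sigma}$. An analytic function vanishing on $k^{-1}(0)$ is locally bounded by a constant times a positive power of $k$.
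\end{proof}

We also quote Hersch's balancing lemma \cite{Hersch,LY}.

\begin{lemma}\label{hersch}
For every finite measure $\varrho$ on $\mathbb S^n$ without atoms there is a conformal diffeomorphism $\tau$ of $\mathbb S^n\subset\mathbb R^{n+1}$ with $\int\tau\,d\varrho=0$.
\end{lemma}

Finally, in the plane we use Moser's inequality \cite{Moser} and the one-point case of mass quantization \cite{SS,WW}.

\begin{lemma}\label{plane}
Let $n=2$.
\begin{enumerate}
\item[(i)] $\log\io e^z\le\frac1{16\pi}\io|\nabla z|^2+C$ for all $z\in H_0^1(\Omega)$.
\item[(ii)] If steady states of mass $m$ satisfy $u_j\rightharpoonup m\delta_{x_0}$ as measures, then either $x_0\in\Omega$ and $m=8\pi D$, or $x_0\in\partial\Omega$ and $m=4\pi D$.
\end{enumerate}
\end{lemma}

\section{A priori estimates}\label{sec3}

In this section $B_r(x)=\{y\in\Omega:|y-x|<r\}$. For a steady state of mass $m$ we write
\[
L=-\mu(v),\qquad E=\|v\|_A^2=\io uv,\qquad\mathfrak e=\frac D2|\nabla v|^2+\frac12v^2.
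\]
Then $v>0$, $\io v=m$, $u=e^{v-L}$ and
\begin{equation}\label{Est}
\cE=\frac E2-mL-m=\io u\log u-m-\frac E2.
\end{equation}
In particular, $\cE\to-\infty$ forces both $L\to\infty$ and $E\to\infty$.

Let $X$ be a smooth vector field with $X\cdot\nu=0$ on $\partial\Omega$. Multiplying $Av=u$ by $X\cdot\nabla v$ and using $u\nabla v=\nabla u$ gives the Pohozaev identity
\begin{equation}\label{poh}
D\io\nabla X(\nabla v,\nabla v)=\io(\mathfrak e-u)\,\nabla\cdot X.
\end{equation}
There is $r_0>0$ such that, for each $x\in\partial\Omega$, there is a vector field $Y$ on $B_{r_0}(x)$ which is tangent to $\partial\Omega$ and satisfies
\begin{equation}\label{Y}
|Y(y)-(y-x)|\le C|y-x|^2,\qquad|\nabla Y(y)-I|\le C|y-x|,
\end{equation}
uniformly in $x$. Indeed, take $Y=(\nabla\Phi)^{-1}\Phi$, where $\Phi$ flattens the boundary and $\Phi(x)=0$. In balls that do not meet $\partial\Omega$ we take $Y(y)=y-x$.

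\subsection{The mass of weakly stable steady states}

\begin{lemma}\label{mass}
Under condition \eqref{large}, every steady state of mass $m$ is unstable.
\end{lemma}

\begin{proof}
We follow \cite{Hersch,LY}. Composing the inverse stereographic projection with the map from Lemma \ref{hersch}, we obtain an injective conformal map $\varphi=(\varphi_0,\dots,\varphi_n):\mathbb R^n\to\mathbb S^n$ with $\io u\varphi_i=0$ for all $i$. Its Jacobian satisfies $|\nabla\varphi|^2=n(\operatorname{Jac}\varphi)^{2/n}$ and $\io\operatorname{Jac}\varphi<|\mathbb S^n|$. If \eqref{stab} holds, summation over $i$ and H\"older's inequality give
\[
m\le|\Omega|+D\io|\nabla\varphi|^2<|\Omega|+nD|\mathbb S^n|^{2/n}|\Omega|^{1-2/n}.\qedhere
\]
\end{proof}

\subsection{The energy of weakly stable steady states}

\begin{lemma}\label{stable}
Under condition \eqref{super}, the energy is bounded below on the set of weakly stable steady states of mass $m$.
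\end{lemma}

\begin{proof}
Suppose that $(u_j,v_j,0)$ are weakly stable and $\cE_j\to-\infty$, so that $L_j,E_j\to\infty$. Along a subsequence, $u_j$ converges weakly to a measure $\varrho$ on $\overline\Omega$ of mass $m$. Fix $x_0\in\operatorname{supp}\varrho$. By \eqref{stab}, the form
\[
Q_j(\varphi)=\|\varphi\|_A^2-\io u_j\varphi^2
\]
is nonnegative on a hyperplane. Hence it cannot be negative on two functions with disjoint supports.

\emph{Step 1: concentration at one point.} Let $\theta_j=\min\{1,2v_j/L_j\}$. Testing $Av_j=u_j$ with $\theta_j$, and noting that $u_j\le e^{-L_j/2}$ where $\theta_j<1$, we find
\[
\|\theta_j\|_A^2\le\frac{2m}{L_j}\to0,\qquad\io u_j(1-\theta_j^2)\le|\Omega|e^{-L_j/2}\to0.
\]
Therefore $Q_j(\zeta\theta_j)\to-\int\zeta^2\,d\varrho$ for every smooth $\zeta$. Given $r>0$, it follows that for large $j$ the form $Q_j$ is negative on a function supported in $B_r(x_0)$. Consequently
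\begin{equation}\label{outer}
Q_j(\varphi)\ge0\quad\text{for all }\varphi\in H^1(\Omega)\text{ vanishing in }B_r(x_0).
\end{equation}
Taking $\varphi=\zeta\theta_j$ in \eqref{outer} shows that $\varrho=m\delta_{x_0}$.

\emph{Step 2: the estimate away from $x_0$.} Let $0\le\zeta\le1$ be smooth and vanish near $x_0$. By \eqref{outer} and $v_j\le\frac12(1+v_j^2)$, for large $j$,
\[
\|\zeta v_j\|_A^2=\io u_jv_j\zeta^2+D\io v_j^2|\nabla\zeta|^2\le\frac m2+\frac12\|\zeta v_j\|_A^2+D\io v_j^2|\nabla\zeta|^2.
\]
Hence
\begin{equation}\label{away}
\|\zeta v_j\|_A^2\le m+C_\zeta\|v_j\|_{L^2}^2.
\end{equation}

\emph{Step 3: the case $n\ge3$.} Since $\|v_j\|_{L^1}=m$, interpolation gives $\|v_j\|_{L^2}^2=o(E_j)$. By \eqref{away}, the measures $DE_j^{-1}|\nabla v_j|^2dx$ converge to $\delta_{x_0}$. Cutting off the field $Y$ centered at $x_0$, we obtain an admissible $X$ in \eqref{poh} with $\nabla X(x_0)=I$. Divide \eqref{poh} by $E_j$ and let $j\to\infty$. The terms containing $u_j$ and $v_j^2$ disappear, and we are left with $1=n/2$, a contradiction.

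\emph{Step 4: the case $n=2$.} Since $m>4\pi D$, Lemma \ref{plane}(ii) gives $x_0\in\Omega$ and $m=8\pi D$. As $Av_j$ is bounded in $L^1$, the sequence $v_j$ is bounded in $L^2$. By \eqref{away} it is bounded in $H^1$ away from $x_0$. Let $\eta\in C_c^\infty(\Omega)$ equal one near $x_0$. For large $j$,
\[
\io|\nabla(\eta v_j)|^2\le\io|\nabla v_j|^2+C,\qquad\io e^{v_j}\le2\int_{\{\eta=1\}}e^{v_j}\le2\io e^{\eta v_j}.
\]
Lemma \ref{plane}(i) yields $mL_j\le\frac D2\io|\nabla v_j|^2+C$. Then \eqref{Est} shows that $\cE_j\ge-C$, again a contradiction.
\end{proof}

\subsection{The energy of steady states with small mass}

For small mass in higher dimensions, stability can be replaced by a monotonicity formula of the kind used for supercritical equations in \cite{Pacard}.

\begin{lemma}\label{small}
Let $n\ge3$. There is $m_0=m_0(\Omega,D)>0$ such that, for each $m<m_0$, the energy is bounded below on the set of all steady states of mass $m$.
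\end{lemma}

\begin{proof}
In this proof the constants depend only on $\Omega$ and $D$. Suppose that the energy is not bounded below. By \eqref{Est} there are steady states with $E\le2mL$ and $L$ arbitrarily large. For $x\in\overline\Omega$ set
\[
M(x,r)=\int_{B_r(x)}u,\qquad P(x,r)=\io\frac{u(y)\,dy}{\max\{|x-y|,r\}^{n-2}}=(n-2)\int_r^\infty\frac{M(x,s)}{s^{n-1}}\,ds.
\]
The Green function of $A$ is bounded by $C|x-y|^{2-n}$. Hence, for $r\le r_0$,
\begin{equation}\label{green}
\begin{gathered}
\frac1{|B_{2r}(x)|}\int_{B_{2r}(x)}v\le C_1P(x,r),\\
v(x)\le C_1P(x,r)+C_1\int_{B_r(x)}\frac{u(y)\,dy}{|x-y|^{n-2}}.
\end{gathered}
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{mono}
r^{2-n}\int_{B_r(x)}\mathfrak e\le C\big(E+P(x,r)\big)\quad\text{for all }x\in\overline\Omega,\ r>0.
\end{equation}
This is clear when $r$ is bounded below. Let $\phi$ be smooth and nonincreasing, with $\phi=1$ on $[0,\frac12]$ and $\phi=0$ on $[1,\infty)$. Put $s=|y-x|/r$ and $\Theta(r)=r^{2-n}\io\mathfrak e\,\phi(s)\,dy$, so that
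\[
r\Theta'=r^{2-n}\io\mathfrak e\,\big((2-n)\phi+s|\phi'|\big).
\]
Let $d=\operatorname{dist}(x,\partial\Omega)$. Set $R=r_0$ if $d=0$, and $R=\min\{d,r_0\}$ otherwise. For $r\le R$ we use $X=\phi(s)Y$ in \eqref{poh}. With $\omega=(y-x)/|y-x|$, \eqref{Y} gives
\[
\nabla X=\phi I-s|\phi'|\,\omega\otimes\omega+O\big(r(\phi+s|\phi'|)\big).
\]
Since $D|\nabla v|^2\le2\mathfrak e$, we obtain
\[
\io\mathfrak e\,(n\phi-s|\phi'|)\le2\io\mathfrak e\,\phi+CM(x,r)+Cr\io\mathfrak e\,(\phi+s|\phi'|).
\]
This implies $-(1+Cr)\Theta'\le Cr^{1-n}M(x,r)+C\Theta$. By Gr\"onwall's inequality,
\begin{equation}\label{mono2}
\Theta(r)\le C\big(\Theta(R)+P(x,r)\big)\quad\text{for }r\le R.
\end{equation}
This proves \eqref{mono} for $x\in\partial\Omega$. If $d>0$ and $r\ge d/2$, let $x'$ be a nearest boundary point. Then $B_r(x)\subset B_{3r}(x')$ and $P(x',3r)\le CP(x,r)$, so \eqref{mono} holds again. If $r<d/2$, we use \eqref{mono2} and bound $\Theta(R)$ by the cases already treated.

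\emph{Step 2.} Suppose that $r\le r_0$ and
\begin{equation}\label{boot}
C_1P(x,r)\le L/8.
\end{equation}
By \eqref{green}, the function $\psi=\min\{(v-L/4)_+,L/4\}$ vanishes on at least half of $B_{2r}(x)$. If $r_0$ was chosen small enough, Poincar\'e's inequality gives
\[
\int_{B_{2r}(x)}\psi^2\le Cr^2\int_{B_{4r}(x)}|\nabla v|^2.
\]
Test $Av=u$ with $\zeta^2\psi$, where $\zeta$ is a cut-off between $B_r(x)$ and $B_{2r}(x)$. We get
\[
\frac L4\int_{B_r(x)\cap\{v\ge L/2\}}u\le C\int_{B_{4r}(x)}\mathfrak e.
\]
On $\{v<L/2\}$ we have $u\le e^{-L/2}\le m$ for large $L$. Together with \eqref{mono} and $E\le2mL$, this yields
\[
-r\partial_rP=(n-2)r^{2-n}M\le\frac{C_2}L(mL+P).
\]
Also $P(x,r_0)\le mr_0^{2-n}\le mL$ for large $L$. Let $r_1=r_0e^{-2L}$. Integrating from $r_0$ downwards, we see that $P(x,r)\le2e^{2C_2}mL$ for $r\ge r_1$, as long as \eqref{boot} holds. Choose
\[
m_0=\big(16C_1e^{2C_2}\big)^{-1}.
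\]
For $m<m_0$, continuity shows that \eqref{boot} persists down to $r=r_1$, for every $x$.

\emph{Step 3.} For $r=r_1$, the last term in \eqref{green} has $L^1$ norm at most $Cmr_1^2$. Hence $|\{v\ge L/2\}|\le Ce^{-4L}$. Splitting $\Omega$ at the levels $v=L/2$ and $v=4L$, we conclude that
\[
m=\io u\le|\Omega|e^{-L/2}+Ce^{-4L}e^{3L}+\frac1{4L}\io uv\le Ce^{-L/2}+\frac m2.
\]
This is impossible for large $L$.
\end{proof}

\subsection{The energy in the presence of nutrient}

Cell growth can increase the energy. For the exponential motility we can bound this increase without an upper bound for $u$.

\begin{lemma}\label{nutr}
Let $\gamma(v)=e^{-v}$ and $m,R>0$. There is $\varepsilon>0$ such that every solution with data in $\cX_m^+$, $\|u_0\|_{L^\infty}\le R$ and $\|w_0\|_{L^\infty}\le\varepsilon$ satisfies $\cE(t)\le\cE(0)+1$ for all $t\in(0,T_{max})$.
\end{lemma}

\begin{proof}
Take $\varepsilon\le1$ so small that $\io u_0\ge m/2$. The constants below do not depend on $\varepsilon$. The function $z=u+\alpha w$ solves $z_t=\Delta(e^h+\alpha w)$, and $e^h=ue^{-v}\le u$. Denote spatial means by a bar. Then
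\[
\frac12\frac d{dt}\big\|(-\Delta)^{-1/2}(z-\overline z)\big\|_{L^2}^2=-\io(z-\overline z)(e^h+\alpha w)\le-\io ue^h+\overline zm,
\]
and so
\begin{equation}\label{dual}
\|u(t)\|_{(H^1)^*}^2+\int_0^t\io ue^h\le C(1+t).
\end{equation}

Let $y=\io w^2$. Since $F(w)\ge cw^2$ on $[0,1]$, we have $-y'\ge c\io(|\nabla w|^2+uw^3)$. By \eqref{dual} and the inequalities of H\"older and Poincar\'e,
\[
\frac m2\,\overline w\le\io uw+\Big|\io u(w-\overline w)\Big|\le C\Big(\io uw^3\Big)^{1/3}+C(1+t)^{1/2}\|\nabla w\|_{L^2}.
\]
Hence
\[
y\le C(-y')^{2/3}+C(1+t)(-y')\le C(1+t)(-y')+C(1+t)^{-2}.
\]
It follows that $\|w(t)\|_{L^1}\le C\min\{\varepsilon,(1+t)^{-c}\}$.

Now insert $h\le2\log(1+t)+(1+t)^{-2}e^h$ in \eqref{energy}, use $\io uF(w)=-\frac d{dt}\io w$, and integrate by parts in time. This gives
\[
\cE(t)-\cE(0)\le2\alpha\int_0^t\frac{\|w(s)\|_{L^1}}{1+s}\,ds+\alpha\max_{[0,\varepsilon]}F\int_0^t\frac1{(1+s)^2}\io ue^h\,ds.
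\]
The last integral is bounded by \eqref{dual}. Both terms therefore tend to zero with $\varepsilon$, uniformly in $t$.
\end{proof}

\section{Behavior of bounded solutions}\label{sec4}

\subsection{Convergence to a steady state}

When $F'(0)=0$ the nutrient decays only like $1/t$, which is not integrable. The next lemma lets us cancel its leading effect on the energy. It is the only reason for the exceptional set $\cN$.

\begin{lemma}\label{count}
There is a countable set $\cN$ such that, for $m\notin\cN$, the function $\mu(v)$ is locally constant on the critical set of $J_m$ in $W$.
\end{lemma}

\begin{proof}
By Lemma \ref{LS}, each $I_\mu$ is locally constant on its critical set. As $W$ is separable, the set $V_\mu$ of its critical values is countable.

Suppose that $\mu(v)$ is not locally constant on the critical set of $J_m$. By Lemma \ref{LS} this set has a connected subset on which $J_m$ is constant and $\mu(v)$ is not. The subset contains points $v_1,v_2$ at which $\mu(v)$ takes distinct rational values $\mu_1,\mu_2$. Each $v_i$ is a critical point of $I_{\mu_i}$, and $I_{\mu_i}(v_i)=J_m(v_i)-m\mu_i$. Hence $m$ belongs to the countable set
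\[
\cN=\Big\{\frac{c_1-c_2}{\mu_2-\mu_1}:\ \mu_1\ne\mu_2\text{ rational},\ c_i\in V_{\mu_i}\Big\}\cap(0,\infty).\qedhere
\]
\end{proof}

From now on $\cX=\cX_m^0$, or $\cX=\cX_m^+$ with $m\notin\cN$.

\begin{lemma}\label{conv}
Every bounded solution with data in $\cX$ converges in $C^2(\overline\Omega)$ to a steady state of mass $m$.
\end{lemma}

\begin{proof}
\emph{Step 1: the limit set.} We have $u\ge c$ for $t\ge2$. Otherwise Lemma \ref{local}(ii) would give a limit of time translates whose first component has positive mass and vanishes somewhere, contrary to the strong maximum principle and Hopf's lemma.

Thus $w_t\le\Delta w-cw^2$, and $w\le C/t$. If $F'(0)=0$, then $F(w)\le Cw^2$. If $F'(0)>0$, then $w$ decays exponentially. In either case,
\begin{equation}\label{decay}
\delta(t):=m-\io u=\alpha\io w\le\frac Ct,\qquad\|F(w)\|_{L^\infty}\le\frac C{t^2}.
\end{equation}
By \eqref{energy}, $\cD$ is integrable on $(2,\infty)$ and $\cE$ has a limit $\cE_*$. Since $\cD$ is Lipschitz in $t$, it tends to zero. So the $\omega$-limit set in $C^2(\overline\Omega)$ is a compact connected set of steady states with mass $m$ and energy $\cE_*$.

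If $\cX=\cX_m^+$, Lemma \ref{count} shows that $\mu(v)$ equals a constant $\mu_*$ on this set. If $\cX=\cX_m^0$, all terms involving $\mu_*$ below are multiplied by zero and should be ignored.

\emph{Step 2: the gradient inequality.} Let $b=\sqrt\cD+\delta$ and $\rho=e^{v+\mu(v)}$. Poincar\'e's inequality and $\io e^{v+h}=m-\delta$ give $\|h-\mu(v)\|_{L^2}\le Cb$. The gradient of $J_m$ is $\cM(v)=Av-\rho=u-\rho-v_t$. Hence
\[
\|u-\rho\|_{L^2}+\|\cM(v)\|_{L^2}\le Cb.
\]
Since $\cM(v)$ is bounded in every $C^k$, interpolation gives $\|\cM(v)\|_{L^{n+1}}\le C_\epsilon b^{1-\epsilon}$ for every $\epsilon>0$. Cover the $\omega$-limit set by finitely many neighborhoods from Lemma \ref{LS}. For some $\sigma\in(0,1)$ and all large $t$ we obtain
\[
|J_m(v)-\cE_*|\le Cb^{1+\sigma},\qquad|\mu(v)-\mu_*|\le Cb^\sigma.
\]
Taylor's formula gives $\cE(u,v)=J_m(v)-\mu(v)\delta+O(b^2)$. Therefore $G=\cE(u,v)-\cE_*+\mu_*\delta$ satisfies $|G|\le Cb^{1+\sigma}$. By \eqref{energy}, \eqref{decay} and Young's inequality,
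\[
G'=-\cD+\alpha\io uF(w)(h-\mu_*)\le-\cD+Ct^{-2}b^\sigma\le-\frac12\cD+Ct^{-2-\sigma}.
\]

\emph{Step 3: finite length.} We conclude as in \cite{HT}. Put $\beta=\sqrt\cD+t^{-1-\sigma/2}$ and $\kappa=\frac{1+\sigma}{1+\sigma/2}>1$. For large $t$,
\[
S(t):=\int_t^\infty\beta^2\le C\big(|G(t)|+t^{-1-\sigma}\big)\le C\beta(t)^\kappa.
\]
Hence $-(S^{1-1/\kappa})'\ge c\beta\ge c\|v_t\|_{L^2}$. So $v$ converges in $L^2$, and the $\omega$-limit set is a single point.
\end{proof}

\subsection{Solutions near an unstable steady state}

In the rest of this section the third component is to be omitted when $\cX=\cX_m^0$. Write \eqref{P} as
\[
U_t=\nabla\cdot(a(U)\nabla U)+f(U),\qquad
a(U)=\begin{pmatrix}\gamma(v)&-\gamma(v)u&0\\0&D&0\\0&0&1\end{pmatrix}.
\]
The difference $Z=(p,q,r)=U_1-U_2$ of two solutions solves
\begin{equation}\label{lin}
Z_t=\nabla\cdot(\mathsf a\nabla Z+\mathsf bZ)+\mathsf cZ
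\end{equation}
with no-flux boundary conditions, where
\[
\mathsf a=a(U_1),\qquad\mathsf bz=\int_0^1a'(U_2+sZ)[z]\,ds\ \nabla U_2,\qquad\mathsf c=\int_0^1f'(U_2+sZ)\,ds.
\]
The coefficients with $U_1=U_2=U$ define the linearization along $U$.

Testing with $(p,Kq,r)$, for $K$ large, makes the principal part of \eqref{lin} coercive. So \eqref{lin} with given bounded coefficients is well posed in $L^2$. By the same energy estimate, its solution operator over a fixed time interval depends continuously, in the operator norm of $L^2$, on $(\mathsf a,\mathsf b,\mathsf c)\in L^\infty$. It preserves the space
\[
H_0=\Big\{Z\in L^2:\ \io(p+\alpha r)=0\Big\}.
\]

\begin{lemma}\label{cone}
Let $U_*$ be an unstable steady state. There are $\varepsilon>0$ and a closed cone $\mathcal C\subset L^2$ with $H_0\not\subset\mathcal C$ such that the following holds. If two solutions satisfy $\|U_i(t)-U_*\|_{C^1}\le\varepsilon$ for all $t\ge T$, then $U_1(T)-U_2(T)\in\mathcal C$.
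\end{lemma}

\begin{proof}
Let $\mathcal K=-\nabla\cdot(\gamma(v_*)u_*\nabla\,\cdot\,)$ with the Neumann condition. For $r=0$, the linearization at $U_*$ reads
\[
p_t=-\mathcal K\Big(\frac p{u_*}-q\Big),\qquad q_t=-Aq+p.
\]
Minimize
\[
Q(p,q)=\io\Big(\frac{p^2}{u_*}-2pq\Big)+\|q\|_A^2
\]
over $(p,q)\in L^2\times H^1$, subject to $\io p=0$ and $\io(p\,\mathcal K^{-1}p+q^2)=1$. The constraint set is weakly closed, and on it $Q$ is coercive and weakly lower semicontinuous. So the minimum $-\lambda$ is attained.

If $\varphi$ violates \eqref{stab}, then $Q<0$ at $q=\varphi$, $p=u_*(\varphi-\frac1m\io u_*\varphi)$. Hence $\lambda>0$. The Euler--Lagrange equations say that the minimizer $Z_*=(p,q,0)\in H_0$ is an eigenvector of the linearization with eigenvalue $\lambda$.

Let $\mathcal T_*$ be the time-one operator of the linearization at $U_*$. It is compact on $L^2$, because it maps $L^2$ boundedly into $H^1$. Split $L^2=E_+\oplus E_-$ according to the parts of its spectrum outside and inside the closed unit disk. Then $Z_*\in E_+$. There are $1<\kappa_1<\kappa_2$ and an equivalent norm $\|z\|=\max\{\|z_+\|,\|z_-\|\}$ such that
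\[
\|\mathcal T_*z_+\|\ge\kappa_2\|z_+\|,\qquad\|\mathcal T_*z_-\|\le\kappa_1\|z_-\|.
\]
Set $\mathcal C=\{z:\|z_+\|\le\|z_-\|\}$, so that $Z_*\notin\mathcal C$.

If $\varepsilon$ is small, the solution operator $\mathcal T$ of \eqref{lin} over any interval $[t,t+1]$ with $t\ge T$ satisfies $\|\mathcal T-\mathcal T_*\|<(\kappa_2-\kappa_1)/2$. For $z\notin\mathcal C$ this gives
\[
\|(\mathcal Tz)_+\|>\frac{\kappa_1+\kappa_2}2\|z\|>\|(\mathcal Tz)_-\|.
\]
If $U_1(T)-U_2(T)\notin\mathcal C$, the difference would therefore grow exponentially, which is impossible.
\end{proof}

\subsection{The range of the linearized flow}

To transfer Lemma \ref{cone} to the initial time we need backward uniqueness for the adjoint system. We use the Dirichlet quotient method of \cite{BT}. The cross-diffusion term becomes a lower-order term once the components are measured in different norms.

\begin{lemma}\label{dense}
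Let $U_0\in\cX$ be smooth with $\partial_\nu U_0=0$, and let $T\in(0,T_{max})$. Let $Z$ solve the linearization along $U$, with $Z(0)$ ranging over the smooth elements of $H_0$ that satisfy $\partial_\nu Z(0)=0$. Then the values $Z(T)$ are dense in $H_0$.
\end{lemma}

\begin{proof}
Let $\Xi_T\in L^2$ be orthogonal to all these values. Let $\Xi=(\xi,\eta,\zeta)\in C([0,T];L^2)$ solve the adjoint system
\begin{equation*}
\begin{cases}
-\xi_t=\nabla\cdot(\gamma\nabla\xi)+\gamma\nabla v\cdot\nabla\xi+\eta+F(w)(\alpha\xi-\zeta),\\
-\eta_t=D\Delta\eta-\eta-\nabla\cdot(\gamma u\nabla\xi)-\gamma'(\nabla u-u\nabla v)\cdot\nabla\xi,\\
-\zeta_t=\Delta\zeta+uF'(w)(\alpha\xi-\zeta),
\end{cases}
\end{equation*}
with Neumann conditions and $\Xi(T)=\Xi_T$. Here $\gamma$ and $\gamma'$ are evaluated at $v$, and $\Xi$ is smooth for $0<t<T$.

Since $\io Z\cdot\Xi$ is constant in time, $\Xi(0)$ is orthogonal to $H_0$. So it is a multiple of $(1,0,\alpha)$, which is itself a solution of the adjoint system. After subtracting this multiple we may assume that $\Xi(0)=0$, and we must show that $\Xi\equiv0$.

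Let $B=1-\Delta$ and $y(s)=\Xi(T-s)$. Denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and norm of $H^1\times L^2\times L^2$. Put $\cA y=(\gamma B\xi,DB\eta,B\zeta)$. On functions satisfying the Neumann condition $\cA$ is symmetric, and
\[
\mathfrak a:=\langle\cA y,y\rangle=\io\gamma|B\xi|^2+D\|\eta\|_{H^1}^2+\|\zeta\|_{H^1}^2\ge c\|y\|_{H^2\times H^1\times H^1}^2.
\]
By Lemma \ref{local}(iii), we have uniformly for $0<s<T$
\[
y'+\cA y=\mathcal R,\qquad\|\mathcal R\|^2\le C\mathfrak a,\qquad\mathfrak a'\le2\langle\cA y,y'\rangle+C\mathfrak a.
\]

Suppose that $y(s_0)\ne0$ for some $s_0\in(0,T)$. As long as $y\ne0$, the quotient $\Lambda=\mathfrak a/\|y\|^2$ satisfies
\[
\|y\|^2\Lambda'\le-2\|\cA y-\Lambda y\|^2+2\langle\cA y-\Lambda y,\mathcal R\rangle+C\mathfrak a\le C\mathfrak a.
\]
Thus $\Lambda'\le C\Lambda$, while $(\log\|y\|)'\ge-\Lambda-C\sqrt\Lambda$. It follows that $\Lambda\le C$ and $\|y\|\ge c$ on $[s_0,T)$. Finally,
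\[
\|y\|^2=\io(\xi B\xi+\eta^2+\zeta^2)\le C\|y\|_{L^2}\sqrt{\mathfrak a}\le C\|y\|_{L^2}\|y\|.
\]
So $\|y\|_{L^2}\ge c$ on $[s_0,T)$, which contradicts $\Xi(0)=0$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\cN$ be the set from Lemma \ref{count}. Since $C^1(\overline\Omega)$ is separable, the unstable steady states of mass $m$ are covered by countably many open $C^1$ balls whose centers $U_j^*$, radii $\varepsilon_j$ and cones $\mathcal C_j$ are as in Lemma \ref{cone}. For $N\in\mathbb N$, let $\mathcal W_{j,N}$ be the set of data in $\cX$ whose solution is global and satisfies
\[
u\le N\ \text{ for }t\ge0,\qquad\|U(t)-U_j^*\|_{C^1}\le\varepsilon_j\ \text{ for }t\ge N.
\]
By Lemma \ref{conv}, a datum outside all these sets leads either to blow-up or to convergence to a weakly stable state. So (i) follows once we show that each $\mathcal W_{j,N}$ is closed and has empty interior in $\cX$.

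The two bounds pass to the limit under $W^{1,n+1}$ convergence, and the first one keeps the limit solution global. Hence $\mathcal W_{j,N}$ is closed, by Lemma \ref{local}.

Suppose that it has an interior point $U_0$. Applying the Neumann heat semigroup for a short time, we may assume that $U_0$ is smooth and $\partial_\nu U_0=0$. Let $Z$ be as in Lemma \ref{dense} with $T=N$, and let $U^s$ be the solution with datum $U_0+sZ(0)$. For small $s>0$ this datum lies in $\mathcal W_{j,N}$, so Lemma \ref{cone} gives
\[
\frac{U^s(N)-U(N)}s\in\mathcal C_j.
\]
The quotient $(U^s-U)/s$ solves \eqref{lin} with the coefficients given by $U_1=U^s$ and $U_2=U$. As $s\to0$ we have $U^s\to U$ uniformly on $\overline\Omega\times[0,N]$, so these coefficients converge uniformly to those of the linearization. Hence $Z(N)\in\mathcal C_j$. Lemma \ref{dense} now implies $H_0\subset\mathcal C_j$, contrary to Lemma \ref{cone}. This proves (i).

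Part (ii) follows from (i) and Lemma \ref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{stable} there is $K$ such that $\cE\ge-K$ for all weakly stable steady states of mass $m$. If $n\ge3$ and $m<m_0$, Lemma \ref{small} allows us to choose $K$ so that this holds for all steady states of mass $m$.

We first check that $\cE$ is unbounded below on $\cX_m^0$, using test functions like those in \cite{HW,W13}. For $n=2$, take $x_0\in\partial\Omega$ and
\[
v_\epsilon=C-2\log(\epsilon^2+|x-x_0|^2)>0,\qquad u_\epsilon=e^{v_\epsilon+\mu(v_\epsilon)}.
\]
Then $\io|\nabla v_\epsilon|^2=(16\pi+o(1))|\log\epsilon|$, $\io v_\epsilon^2=O(1)$ and $\log\io e^{v_\epsilon}=2|\log\epsilon|+O(1)$. Thus
\[
\cE(u_\epsilon,v_\epsilon)=J_m(v_\epsilon)=(8\pi D-2m+o(1))|\log\epsilon|\to-\infty\quad\text{as }\epsilon\to0.
\]
For $n\ge3$, take any $(u_0,v_0,0)\in\cX_m^0$ and $q\in(1,\frac{2n}{n+2})$, and choose
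\[
n\Big(1-\frac1q\Big)<a<b<\frac{n-2}2.
\]
Fix $x_0\in\Omega$ and $0\le\varphi\in C_c^\infty(\mathbb R^n)$ with $\int\varphi=1$. Put $\varphi_\epsilon(x)=\varphi((x-x_0)/\epsilon)$ and
\[
u_\epsilon=(1-\epsilon^a)u_0+m\epsilon^{a-n}\varphi_\epsilon,\qquad v_\epsilon=v_0+\epsilon^{-b}\varphi_\epsilon.
\]
For small $\epsilon$ these data lie in $\cX_m^0$, and they converge to $(u_0,v_0)$ in $L^q\times H^1$. All terms of $\cE$ stay bounded except for $\io u_\epsilon v_\epsilon\ge c\epsilon^{a-b}$. So again $\cE\to-\infty$.

If $\cX=\cX_m^0$, let $\cO=\{\cE<-K\}$. If $\cX=\cX_m^+$, pick $(\tilde u,\tilde v,0)\in\cX_m^0$ with energy below $-K-1$. Choose $R>\|\tilde u\|_{L^\infty}$, take $\varepsilon$ from Lemma \ref{nutr}, and let
\[
\cO=\big\{U_0\in\cX_m^+:\ \cE(u_0,v_0)<-K-1,\ \|u_0\|_{L^\infty}<R,\ \|w_0\|_{L^\infty}<\varepsilon\big\}.
\]
This set contains $\big((1-s)\tilde u,\tilde v,\frac{sm}{\alpha|\Omega|}\big)$ for small $s>0$. In both cases $\cO$ is open and nonempty.

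By Lemma \ref{conv}, a bounded solution starting in $\cO$ converges to a steady state of mass $m$. By \eqref{energy} or Lemma \ref{nutr}, the energy of this state is below $-K$, so it is not weakly stable. Theorem \ref{th1}(i) then shows that generic data in $\cO$ lead to blow-up.

If $n\ge3$ and $m<m_0$, there is no steady state of mass $m$ with energy below $-K$, which proves (i). Finally, for $n\ge3$ and $\cX=\cX_m^0$ we have shown that $\cO$ is dense in the norm of $L^q\times H^1$. Since the data leading to blow-up are dense in $\cO$, (ii) follows.
\end{proof}

\end{document}
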